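# The essential dimension of nilpotent groups: the Karpenko–Merkurjev formula beyond one prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer and Reichstein deduced from the Karpenko–Merkurjev theorem a closed formula for the essential dimension of a finite $p$-group. We extend it to two classes of nilpotent groups, in which the essential dimension can exceed the essential dimension at every prime. The extension rests on two new lower bounds for arbitrary finite groups. We also prove the conjecture of Colliot-Thélène, Karpenko and Merkurjev on canonical dimension for all Severi–Brauer varieties of index $2p$ or $3p$ in characteristic zero.

## 1. Introduction

Let $k$ be a field and $G$ a finite group whose order is invertible in $k$. We use the following notation.

- $Z(G)$ is the *$k$-centre*: the group of central elements $z$ such that $k$ contains a root of unity of the same order as $z$.
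- $G'$ is the intersection of the kernels of all characters $G\to k^*$.
- $\operatorname{rk}$ is the minimal number of generators of an abelian group.

Over $\mathbb C$, the groups $Z(G)$ and $G'$ are the usual centre and commutator subgroup. Put
$$e(G)=\operatorname{ed}_k(G)-\operatorname{rk}Z(G).$$

### 1.1. Previous results

Let $P$ be a $p$-group and suppose that $k$ contains a primitive $p$th root of unity $\zeta_p$. Karpenko and Merkurjev [KM] proved that $\operatorname{ed}(P)=\operatorname{ed}(P;p)$ is the least dimension of a faithful representation of $P$.

Meyer and Reichstein made this explicit. Let $C_{-1}$ be the $p$-torsion of the centre of $P$. Put
$$C_i=C_{-1}\cap\bigcap_{[P:H]\le p^i}H',\qquad \delta_i(P)=\dim_{\mathbb F_p} C_{i-1}-\dim_{\mathbb F_p} C_i\qquad(i\ge0).$$
Their main theorem [MR, Theorem 1.2] gives
$$\operatorname{ed}(P)=\sum_{i\ge0}\delta_i(P)\,p^i,\qquad\text{equivalently}\qquad e(P)=\sum_{i\ge0}\delta_i(P)\,(p^i-1).\tag{1}$$
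For $p=2$ we use (1) only when $\sqrt{-1}\in k$.

Now let $G=\prod G_p$ be nilpotent, with $\zeta_p\in k$ for every prime $p$ dividing $|G|$. The expected generalization of (1) is
$$\operatorname{ed}(G)=\max_p\operatorname{rk}Z(G_p)+\sum_p e(G_p).\tag{2}$$
This conjectural formula is due to Lötscher [Lö]; see Wong [W] for cyclic groups. Lötscher showed that $e$ is monotone for subgroups and subadditive for products, which gives "$\le$" in (2). The problem is the lower bound.

The lower bound is closely related to a conjecture of Colliot-Thélène, Karpenko and Merkurjev [CKM]. The canonical dimension $\operatorname{cd}(X)$ of a smooth projective variety is the least dimension of the image of a rational map $X\dashrightarrow X$. For a central simple algebra $A$ of index $\prod p^{a_p}$, they conjectured that
$$\operatorname{cd}\operatorname{SB}(A)=\sum_p(p^{a_p}-1).\tag{3}$$
Here too "$\le$" is known. Equality holds for prime power index, by work of Karpenko, and for index $6$ in characteristic zero [CKM]. To my knowledge no other index has been settled.

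The previously available cases of (2) that I know are:

- groups with $e(G_p)\ne0$ for at most one prime;
- groups with $e(G_2)=1$, $e(G_3)=2$ and all other $e(G_p)=0$, through the index $6$ theorem;
- cases obtained by passing to subgroups whose centres have larger rank, such as $P\times(\mathbb Z/2)^2\subset P\times D_8$ when $P$ has cyclic centre.

Bounds that pass through essential dimension at a prime give only $\max_p\operatorname{ed}(G_p)$.

### 1.2. New results

Define
$$\lambda(G)=\max\ \sum_{i=1}^s\operatorname{rk}\frac{Z(H_i)}{H_i\cap Z(H_{i-1})},$$
where the maximum is over all chains of subgroups $G=H_0\supset H_1\supset\dots\supset H_s$.

- We say that $G$ is of **chain type** if $e(G)=\lambda(G)$.
- We say that a $p$-group $P$ is of **Heisenberg type** if $e(P)=\sum(n_i-1)$, where $Z(P)\cap P'\cong\bigoplus\mathbb Z/n_i$.

For $p$-groups, both conditions can be checked by representation theory, thanks to [KM].

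**Theorem A.** *Let $G$ be nilpotent, with $\zeta_p\in k$ for every prime $p$ dividing $|G|$. Formula (2) holds in each of the following cases.*

*(a) All Sylow subgroups but one are of chain type. The remaining one is arbitrary.*

*(b) $\operatorname{char}k=0$, and all Sylow subgroups but two, $G_p$ and $G_q$, are of chain type. Moreover $G_p$ is of Heisenberg type, $q\in\{2,3\}$, and $e(G_q)=q-1$.*

For a $p$-group, (2) reduces to the formula of Meyer and Reichstein. The condition $e(G_q)=q-1$ holds whenever $G_q$ has a faithful irreducible representation of degree $q$. The next proposition supplies groups of both types. Write $\mathrm{He}_n$ for the Heisenberg group over $\mathbb Z/n$.

**Proposition 1.1.** *Let $k$ be algebraically closed of characteristic zero. The following groups, and their direct products, are of chain type:*

1. *abelian groups;*
2. *$2$-groups with an abelian subgroup of index $2$;*
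3. *$q$-groups of nilpotency class at least $q$ with a faithful irreducible representation of degree $q$;*
4. *Sylow subgroups of symmetric groups.*

*The groups $\mathrm{He}_{p^a}$ are of Heisenberg type. So is every $p$-group with $C_1=1$, in particular every $p$-group with an abelian subgroup of index $p$.*

Here are some resulting values. In the table $p\ge5$ is prime and $P$ is any nonabelian $p$-group.

| $G$ | $k$ | $\max_q\operatorname{ed}(G;q)$ | $\operatorname{ed}(G)$ |
|---|---|---|---|
| $Q_8\times P$ | $\mathbb C$ | $\operatorname{ed}(P)$ | $\operatorname{ed}(P)+1$ |
| $\mathrm{He}_3\times\mathrm{He}_{p^a}$ | $\mathbb C$ | $p^a$ | $p^a+2$ |
| $Q_8\times\mathrm{He}_3\times\mathrm{He}_{p^a}$ | $\mathbb C$ | $p^a$ | $p^a+3$ |
| $\mathbb Z/4p^2$ | $\mathbb Q(\zeta_p)$ | $p$ | $p+1$ |
| $\mathbb Z/9p^2$ | $\mathbb Q(\zeta_{3p})$ | $p$ | $p+2$ |

Theorem A follows from two inequalities that hold for all finite groups.

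**Theorem B.** *For every subgroup $H\subset G$,*
$$e(G)\ge e(H)+\operatorname{rk}\frac{Z(H)}{H\cap Z(G)}.$$

This sharpens Lötscher's subgroup inequality. The last term is the rank of a quotient, so it can be positive even when both centres are cyclic, as for $\mathbb Z/4\subset Q_8$ over $\mathbb C$.

**Theorem C.** *Let $\operatorname{char}k=0$ and let $p$ be a prime. Write $Z(G)\cap G'\cong\bigoplus\mathbb Z/n_i\oplus M$, where the $n_i$ are powers of $p$ and $p\nmid|M|$. Then*
$$e(G)\ge\sum(n_i-1)+\min(|M|-1,\,2).$$

Theorem C comes from a geometric statement. The *Amitsur group* of a variety $Y$ over a field $F$ is $\operatorname{Am}(Y)=\ker(\operatorname{Br}F\to\operatorname{Br}F(Y))$.

**Theorem D.** *Let $Y$ be a smooth projective geometrically rationally connected variety over a field of characteristic zero. Suppose that $\operatorname{Am}(Y)$ contains $\bigoplus\mathbb Z/n_i\oplus M$, where the $n_i$ are powers of $p$ and $p\nmid|M|$. Then*
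$$\dim Y\ge\sum(n_i-1)+\min(|M|-1,\,2).$$

**Corollary E.** *In characteristic zero, conjecture (3) holds in the following cases.*

*(a) The index and the exponent of $A$ both equal $2p^a$, or both equal $3p^a$. In particular, (3) holds for every algebra of index $2p$ or $3p$.*

*(b) $A$ is the generic symbol algebra of degree $6p^a$ over $k(s,t)$, with $p\ge5$ and $k$ algebraically closed.*

Thus the canonical dimension of $\mathrm{PGL}_n$ has its conjectured value for $n=2p^a$ and $n=3p^a$, and for $n=6p^a$ with $p\ge5$.

I do not prove (2) or (3) in general. For example, for $\mathrm{He}_5\times\mathrm{He}_7$ over $\mathbb C$, Theorem C raises the lower bound from $7$ to $9$, while (2) predicts $11$.

## 2. Proofs of Theorem B and Theorem A(a)

The method of this section is a valuation-theoretic form of the multihomogenization of Kraft, Lötscher and Schwarz [KLS, Lö].

Fix a faithful representation $V$ of $G$ and put $K=k(V)$. Recall that $\operatorname{ed}(G)$ is the least transcendence degree of a $G$-stable field $k\subset L\subset K$ on which $G$ acts faithfully. This number does not depend on $V$ [BR, BF].

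A *$G$-frame* is a finite family of irreducible $k[G]$-submodules $W_1,\dots,W_m\subset K$ whose external direct sum is faithful. Its *ratio field* is the field generated over $k$ by all quotients $w/w'$, where $w,w'$ are nonzero elements of the same $W_i$.

**Lemma 2.1.** *Let $R$ be the ratio field of a $G$-frame $(W_i)$.*

*(i) An element $g$ lies in $Z(G)$ if and only if it acts by a scalar on every $W_i$, and this holds if and only if it acts trivially on $R$.*

*(ii) The characters $\chi_i$ by which $Z(G)$ acts on the $W_i$ generate $Z(G)^*=\operatorname{Hom}(Z(G),k^*)$.*

*(iii) $e(G)\le\operatorname{trdeg}_kR$.*

*Proof.* An element of $Z(G)$ is diagonalizable over $k$ and has $G$-stable eigenspaces, so it is scalar on each $W_i$. The converse follows from faithfulness. Such an element fixes all the ratios.

If $g$ fixes $R$, then $c=g(w)/w$ is independent of $w\in W_i\setminus0$. Multiplication by $c$ preserves the finite-dimensional space $W_i$. So $c$ is algebraic over $k$, and hence $c\in k$. This proves (i). Part (ii) follows from faithfulness.

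For (iii), choose $w_i\in W_i\setminus0$. Every Laurent monomial in the $w_i$ spans a $G$-stable line over $R$. By (ii), there are $r=\operatorname{rk}Z(G)$ such monomials $u_1,\dots,u_r$ whose characters generate $Z(G)^*$. The field $R(u_1,\dots,u_r)$ is $G$-stable, and it is faithful by (i). Thus $\operatorname{ed}(G)\le\operatorname{trdeg}R+r$. ∎

Let $H\subset G$ be a subgroup. Decompose $V^*=V_1\oplus\dots\oplus V_s$ into irreducible $H$-modules. This gives an $H$-stable $\mathbb Z^s$-grading of $k[V]$. The group $Z(H)$ acts in degree $\gamma$ through a character $\psi(\gamma)$, and $\psi\colon\mathbb Z^s\to Z(H)^*$ is a homomorphism.

Order $\mathbb Z^s$ lexicographically. For a nonzero polynomial $f$, let $\operatorname{in}(f)$ be its lowest homogeneous component and let $v(f)$ be the degree of that component. Extend both multiplicatively to $K^*$. Then:

- $v$ is an $H$-invariant valuation, trivial on $k$;
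- $\operatorname{in}$ is $H$-equivariant;
- on elements of value $0$, the map $\operatorname{in}$ induces an embedding of the residue field of $v$ into $K$.

**Lemma 2.2.** *Let $(U_i)$ be an $H$-frame in $K$, and let $L\subset K$ be a field containing its ratio field. Then $v$ has a constant value $v(U_i)$ on $U_i\setminus0$, and $Z(H)$ acts on $U_i$ through $\psi(v(U_i))$. The spaces $\operatorname{in}(U_i)$ form an $H$-frame whose ratio field has transcendence degree at most*
$$\operatorname{trdeg}_kL-\operatorname{rk}v(L^*).$$

*Proof.* The filtration of $U_i$ by $v$ is $H$-stable. By irreducibility, $v$ is constant on $U_i\setminus0$. Hence $\operatorname{in}$, extended by $\operatorname{in}(0)=0$, is an injective $k[H]$-linear map on $U_i$. Its image is homogeneous of degree $v(U_i)$. This gives all the assertions except the bound.

The ratios of elements of $\operatorname{in}(U_i)$ are the residues of the ratios of elements of $U_i$. They therefore lie in the residue field of $v|_L$. By Abhyankar's inequality, that field has transcendence degree at most $\operatorname{trdeg}_kL-\operatorname{rk}v(L^*)$. Here we use that $v(L^*)\subset\mathbb Z^s$ is free. ∎

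**Lemma 2.3.** *Some $G$-frame has a ratio field of transcendence degree exactly $e(G)$.*

*Proof.* Let $L\subset K$ be a faithful $G$-stable subfield of transcendence degree $\operatorname{ed}(G)$. By the normal basis theorem, $L$ contains the regular representation, and hence a frame $(W_i)$.

Apply Lemma 2.2 with $H=G$. The values $v(W_i)$ lie in $v(L^*)$, and their images under $\psi$ generate $Z(G)^*$. So $\operatorname{rk}v(L^*)\ge\operatorname{rk}Z(G)$. The ratio field of $(\operatorname{in}(W_i))$ thus has transcendence degree at most $e(G)$. Equality follows from Lemma 2.1(iii). ∎

**Proof of Theorem B.** Choose a $G$-frame $(W_i)$ whose ratio field $R$ has transcendence degree $e(G)$. Decompose $W_i=\bigoplus_jU_{ij}$ into irreducible $H$-modules. The $U_{ij}$ form an $H$-frame whose ratio field lies in $R$. Lemmas 2.2 and 2.1(iii) give
$$e(H)\le e(G)-\operatorname{rk}v(R^*).$$

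The group $v(R^*)$ contains every difference $v(U_{ij})-v(U_{ij'})$. The common kernel of the corresponding characters of $Z(H)$ consists of the elements that are scalar on every $W_i$. By Lemma 2.1(i), this kernel is $H\cap Z(G)$.

So a subgroup of $v(R^*)$ surjects onto the character group of $Z(H)/(H\cap Z(G))$. Hence $\operatorname{rk}v(R^*)$ is at least the rank of this quotient. ∎

**Corollary 2.4.** *For all finite groups $G$ and $N$ of order invertible in $k$,*
$$e(N)+\lambda(G)\le e(N\times G)\le e(N)+e(G).$$
*In particular $\lambda(G)\le e(G)$. If $G$ is of chain type, then $e(N\times G)=e(N)+e(G)$ for every $N$.*

*Proof.* For the lower bound, apply Theorem B along $N\times H_0\supset\dots\supset N\times H_s\supset N$.

The upper bound is Lötscher's. To recover it, take frames for $N$ and $G$ as in Lemma 2.3. Their union is an $(N\times G)$-frame in the function field of the direct sum of the two representations. Apply Lemma 2.1(iii). ∎

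For nilpotent $G$ we have $\operatorname{rk}Z(G)=\max_p\operatorname{rk}Z(G_p)$, so (2) says that $e(G)=\sum e(G_p)$. **Theorem A(a)** follows by removing the Sylow subgroups of chain type one at a time. ∎

## 3. Euler characteristics modulo $p$

In Sections 3 and 4, $F$ is a field of characteristic zero, $\Gamma$ is its absolute Galois group, and $p$ is a fixed prime. Varieties are geometrically integral, and a bar denotes base change to $\bar F$. All congruences are modulo $p$.

For a projective $F$-scheme $S$, put
$$\ell(S)=\min\{\dim\operatorname{Supp}\mathcal F:\ \mathcal F\text{ coherent},\ \chi(S,\mathcal F)\not\equiv0\}.$$
Equivalently, $\ell(S)$ is the first $i$ for which the $i$th Esnault–Levine–Wittenberg index of $S$ is prime to $p$ [ELW, Ko].

Dévissage gives the following rule. If $T\subset S$ is an integral closed subscheme with generic point $\eta$, if $\dim T\le\ell(S)$, and if $\mathcal F$ is supported on $T$, then
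$$\chi(\mathcal F)\equiv\operatorname{length}(\mathcal F_\eta)\,\chi(\mathcal O_T).\tag{4}$$
If $\ell(S)$ is finite, dévissage also gives an integral $T$ of dimension $\ell(S)$ with $\chi(\mathcal O_T)\not\equiv0$. We call such a $T$ *minimal*. By the Leray spectral sequence, a morphism $S\to S'$ gives $\ell(S')\le\ell(S)$.

**Lemma 3.1.** *Let $f\colon Y\to B$ be a dominant morphism of smooth projective varieties. Regard its generic fibre $Y_\eta$ as a scheme over $F(B)$. Then*
$$\ell(Y)\le\ell(B)+\ell(Y_\eta).$$

*Proof.* We may assume that the right side is finite. Choose a minimal $T\subset B$, with generic point $z$, and a minimal $W_\eta\subset Y_\eta$.

A regular system of parameters of $\mathcal O_{B,z}$ gives a chain of specializations from $\eta$ to $z$. Each step passes from the fraction field of a discrete valuation ring to its residue field. Taking successive flat limits of $W_\eta$, we obtain a closed subscheme $W_z\subset Y_z$ with the same dimension and the same Euler characteristic, the latter now computed over $F(T)$.

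Let $W$ be the schematic closure of $W_z$ in $Y$. Then $\dim W=\ell(B)+\ell(Y_\eta)$. Applying (4) to the sheaves $R^if_*\mathcal O_W$ gives
$$\chi(\mathcal O_W)\equiv\chi(\mathcal O_{W_z})\,\chi(\mathcal O_T)\not\equiv0.\qquad∎$$

Taking $f$ birational recovers the known fact that $\ell$ is a birational invariant of smooth projective varieties [Ko].

Let $X$ be a normal projective variety. The invertible functions on the smooth locus of $\bar X$ are constant. The Hochschild–Serre sequence for the smooth locus therefore gives an exact sequence
$$0\to\operatorname{Cl}(X)\to\operatorname{Cl}(\bar X)^\Gamma\to\operatorname{Am}(X)\to0.\tag{5}$$
If $X$ has a geometrically rationally connected resolution, then $\operatorname{Cl}(\bar X)$ is finitely generated, and so $\operatorname{Am}(X)$ is finite.

The next lemma uses the divisibility of Euler characteristics by the orders of Brauer classes; compare [DS].

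**Lemma 3.2.** *If $Y$ is smooth and projective and $\operatorname{Am}(Y)\supset\bigoplus\mathbb Z/n_i$, where the $n_i$ are powers of $p$, then $\ell(Y)\ge\sum(n_i-1)$.*

*Proof.* Lift generators $\alpha_i$ of the summands to classes $L_i\in\operatorname{Pic}(\bar Y)^\Gamma$. Let $\mathcal F$ be a coherent sheaf on $Y$ whose support has dimension less than $\sum(n_i-1)$. Then
$$P(m)=\chi\Big(\bar Y,\ \bar{\mathcal F}\otimes\bigotimes L_i^{m_i}\Big)$$
is a polynomial in $m=(m_i)$ of total degree less than $\sum(n_i-1)$.

Each cohomology group occurring in $P(m)$ carries a projective semilinear Galois action whose obstruction class is $\sum m_i\alpha_i$. Taking determinants shows that its dimension kills this class. Hence $P(m)\equiv0$ for every nonzero $m$ with $0\le m_i<n_i$.

Let $\sigma_i$ be the shift operator in the $i$th variable. By the degree bound, $\prod(\sigma_i-1)^{n_i-1}$ annihilates $P$. Since $n_i$ is a power of $p$,
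$$(\sigma_i-1)^{n_i-1}\equiv1+\sigma_i+\dots+\sigma_i^{n_i-1}.$$
It follows that $0\equiv\sum_{0\le m_i<n_i}P(m)\equiv P(0)=\chi(\mathcal F)$. ∎

For a Weil divisor $D$, write $\chi(D)=\chi(\mathcal O(D))$.

**Lemma 3.3.** *Let $X$ be a normal projective variety with $\ell(X)\ge\dim X-1$. For every Weil divisor $D$ and every prime divisor $E$,*
$$\chi(D)-\chi(D-E)\equiv\chi(\mathcal O_E).$$
*Consequently $D\mapsto\chi(D)-\chi(\mathcal O_X)$ is a homomorphism $\operatorname{Cl}(X)\to\mathbb F_p$. It is zero if $\ell(X)=\dim X$.*

*Proof.* The sheaf $\mathcal O(D)/\mathcal O(D-E)$ is supported on $E$ and has generic length one. Apply (4). ∎

In general $\ell$ can drop on passing to a singular model. For example, the vertex of the cone over an anisotropic conic is a rational point. The key step is that terminal singularities prevent this in the range we need.

**Proposition 3.4.** *Let $X$ be a projective $\mathbb Q$-factorial terminal variety of dimension $d$, and let $Y$ be a smooth projective variety birational to $X$. If $d-1\le\ell(Y)\le d$, then $\ell(X)=\ell(Y)$.*

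*Proof.* We may assume that there is a birational morphism $\pi\colon Y\to X$. Then $\ell(X)\le\ell(Y)$.

Suppose that $\ell(X)\le d-2$, and let $T\subset X$ be minimal. We will find a prime divisor $E\subset Y$ for which $\chi(\mathcal O_E)$ is both zero and nonzero modulo $p$.

*Step 1: a family of divisors.* By birational invariance of $\ell(Y)$, we may take $\pi$ to be a log resolution of $X$ and of the ideal $\mathcal I_T$. Let $E_i$ be the exceptional prime divisors over $F$. Write
$$K_Y=\pi^*K_X+\sum a_iE_i,\qquad \mathcal I_T\mathcal O_Y=\mathcal O_Y\Big(-\sum b_iE_i\Big).$$
All $a_i$ are positive because $X$ is terminal. We have $b_i>0$ exactly when $\pi(E_i)\subset T$. The set $I=\{i:\pi(E_i)=T\}$ is nonempty.

The divisor $-\sum b_iE_i$ is $\pi$-nef. Since $X$ is $\mathbb Q$-factorial, some effective exceptional divisor is $\pi$-antiample. So arbitrarily near $(b_i)$ there is an open set of positive vectors $(c_i)$ for which $-\sum c_iE_i$ is $\pi$-ample. For such a rational vector and rational $t>0$, put
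$$D_t=\sum_i\lceil a_i-tc_i\rceil E_i,\qquad t_0=\min_{i\in I}\frac{a_i+1}{c_i}.$$
The number $t_0$ stays bounded as $(c_i)$ approaches $(b_i)$. Choose $(c_i)$ close to $(b_i)$ and off finitely many hyperplanes, so that:

- $t_0c_i<1$ whenever $b_i=0$;
- no two coefficients of $D_t$ jump at the same $t\in(0,t_0]$.

Let $E=E_j$, with $j\in I$, be the unique divisor attaining the minimum that defines $t_0$.

*Step 2: their Euler characteristics.* We have
$$D_t=K_Y+\Big\lceil-\pi^*K_X-t\sum c_iE_i\Big\rceil.$$
The divisor being rounded up is $\pi$-ample, and its fractional part has simple normal crossing support. Relative Kawamata–Viehweg vanishing [KMM, Theorem 1-2-3] gives $R^m\pi_*\mathcal O(D_t)=0$ for $m>0$.

Since $D_t$ is exceptional, $\mathcal J_t=\pi_*\mathcal O(D_t)$ is an ideal sheaf, and
$$\chi(D_t)=\chi(\mathcal O_X)-\chi(\mathcal O_X/\mathcal J_t).$$
For $t\le t_0$, negative coefficients of $D_t$ occur only on divisors mapping into $T$. So $\mathcal O_X/\mathcal J_t$ is supported on $T$.

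For $t<t_0$, all coefficients indexed by $I$ are nonnegative. Hence $\mathcal O_X/\mathcal J_t$ vanishes at the generic point of $T$.

For $t=t_0$, the coefficient of $E$ is $-1$, and the other coefficients indexed by $I$ are nonnegative. Hence $\mathcal J_{t_0}$ is the maximal ideal at the generic point of $T$.

By (4),
$$\chi(D_t)\equiv\chi(\mathcal O_X)\quad(0<t<t_0),\qquad \chi(D_{t_0})\equiv\chi(\mathcal O_X)-\chi(\mathcal O_T).\tag{6}$$

*Step 3: comparing two jumps.* Put $t_1=a_j/c_j$. Since $a_j>0$, we have $0<t_1<t_0$. The divisor $D_t$ drops by exactly $E$ at $t_1$, and again at $t_0$. By Lemma 3.3 on $Y$, each drop decreases $\chi(D_t)$ by $\chi(\mathcal O_E)$ modulo $p$.

By (6), the first drop gives $\chi(\mathcal O_E)\equiv0$. The second gives $\chi(\mathcal O_E)\equiv\chi(\mathcal O_T)\not\equiv0$. This contradiction proves that $\ell(X)\ge d-1$.

If $\ell(X)=d$, we are done. If $\ell(X)=d-1$, a minimal $T\subset X$ is a divisor. By Leray and (4), its strict transform has the same Euler characteristic modulo $p$. Thus $\ell(Y)=d-1$. ∎

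## 4. Proof of Theorem D

We use three standard results in characteristic zero.

- **Mori fibre spaces.** A smooth projective geometrically uniruled $F$-variety is birational to a projective $\mathbb Q$-factorial terminal variety $X$ with a contraction $X\to B$ such that $\dim B<\dim X$, the relative Picard number is one, and $-K_X$ is relatively ample. This is [BCHM, Corollary 1.3.3]; for non-closed fields see [Pr, LM]. Both $\mathbb Q$-factoriality and the Picard number are taken over $F$.
- **Rational connectedness.** A resolution of a terminal Fano variety is geometrically rationally connected [Z].
- **Vanishing.** If $X$ is projective and terminal, $D$ is a $\mathbb Q$-Cartier Weil divisor, and $D-K_X$ is ample, then $H^i(X,\mathcal O(D))=0$ for $i>0$ [KMM, Theorem 1-2-5].

The minimal model program plays the role that the classification of rational surfaces plays in [CKM].

Let $Y$ be smooth, projective and geometrically rationally connected. Since $\chi(\mathcal O_Y)=1$, the number
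$$\varepsilon(Y)=\dim Y-\ell(Y)$$
is nonnegative. Let $m(Y)$ be the order of the prime-to-$p$ part of $\operatorname{Am}(Y)$.

**Theorem 4.1.** *If $\varepsilon(Y)\le1$, then $m(Y)\le\varepsilon(Y)+1$.*

Equivalently, $\dim Y\ge\ell(Y)+\min(m(Y)-1,2)$ for every such $Y$. Together with Lemma 3.2, this proves Theorem D.

*Proof.* We use induction on $d=\dim Y$, over all fields of characteristic zero at once. The case $d=0$ is trivial. For $d>0$, choose a Mori fibre space $X\to B$ birational to $Y$.

**Case 1: $\dim B>0$.** Replace $Y$ and $B$ by smooth projective models admitting a morphism $Y\to B$. Both $B$ and $Y_\eta$ are smooth, projective, geometrically rationally connected, and of dimension less than $d$. By Lemma 3.1,
$$\varepsilon(B)+\varepsilon(Y_\eta)\le\varepsilon(Y)\le1.$$
The tower $F\subset F(B)\subset F(Y)$ gives an exact sequence
$$0\to\operatorname{Am}(B)\to\operatorname{Am}(Y)\to\operatorname{Am}(Y_\eta).$$
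At least one of $\varepsilon(B)$ and $\varepsilon(Y_\eta)$ is zero. By induction,
$$m(Y)\le(\varepsilon(B)+1)(\varepsilon(Y_\eta)+1)\le\varepsilon(Y)+1.$$

**Case 2: $B=\operatorname{Spec}F$.** Now $X$ is a Fano variety of Picard number one. Since $X$ is $\mathbb Q$-factorial and $H^1(X,\mathcal O_X)=0$, we have $\operatorname{Cl}(X)\otimes\mathbb Q\cong\mathbb Q$.

Let $M_0$ be the prime-to-$p$ part of $\operatorname{Am}(X)=\operatorname{Am}(Y)$. Let $C\subset\operatorname{Cl}(\bar X)^\Gamma$ be its preimage under (5). Then $C/C_{\rm tors}\cong\mathbb Z$, and all classes in $C$ are $\mathbb Q$-Cartier.

The index and the order of a Brauer class have the same prime factors. So $M_0$ is split by a finite extension $F'/F$ of degree prime to $p$. By (5) over $F'$, we have $C\subset\operatorname{Cl}(X_{F'})$.

Pushing a sheaf forward from $X_{F'}$ to $X$ preserves the dimension of its support and multiplies its Euler characteristic by $[F':F]$. Hence, computing $\ell(X_{F'})$ over $F'$ and using Proposition 3.4,
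$$\ell(X_{F'})\ge\ell(X)=\ell(Y)\ge d-1.$$
Lemma 3.3 now shows that
$$\theta\colon C\to\mathbb F_p,\qquad\theta(D)=\chi(\bar X,\mathcal O(D))-1,$$
is a homomorphism. It is zero if $\varepsilon(Y)=0$.

A nonzero torsion class $D\in C$ has no sections, and it has no higher cohomology by vanishing. So $\theta(D)=-1$, and the order of $D$ cannot be prime to $p$. Thus $C_{\rm tors}$ is a $p$-group, and $M_0$ is a quotient of $C/C_{\rm tors}$.

Choose an ample $H\in C$ generating $C/C_{\rm tors}$. Write $-K_X=rH$ modulo torsion, with $r\ge1$. The class $K_X$ comes from $\operatorname{Cl}(X)$, so $|M_0|$ divides $r$.

For $0<j<r$, the class $-jH$ has no sections, and $-jH-K_X$ is ample. Thus $\chi(-jH)=0$, that is,
$$j\,\theta(H)=1\quad\text{in }\mathbb F_p\qquad(0<j<r).$$
This cannot hold for both $j=1$ and $j=2$, so $r\le2$. If $\varepsilon(Y)=0$, it cannot hold for $j=1$, so $r=1$. In either case $m(Y)\le r\le\varepsilon(Y)+1$. ∎

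## 5. Proofs of Theorem C, Theorem A(b) and Corollary E

**Proof of Theorem C.** We twist by a generic torsor, as in [Fl, KM, Lö]. Put $Z=Z(G)$ and $\bar G=G/Z$. Choose a frame $(W_i)$ whose ratio field $R$ has transcendence degree $e(G)$.

Let $U$ be a faithful representation of $\bar G$, and put $N=k(U)$ and $F=N^{\bar G}$. Let $\bar G$ act diagonally on $R(U)=\operatorname{Frac}(R\otimes_kN)$. Galois descent gives
$$R(U)^{\bar G}\otimes_FN=R(U)\subset N(V).$$
So $R(U)^{\bar G}$ is the function field of a smooth projective $F$-variety $Y$ of dimension $e(G)$. This variety is geometrically unirational, hence geometrically rationally connected. By Theorem D, it suffices to embed $(Z\cap G')^*$ in $\operatorname{Am}(Y)$.

Consider the exact inflation–restriction sequence
$$\operatorname{Hom}(G,k^*)\to Z^*\xrightarrow{\ \operatorname{tg}\ }H^2(\bar G,k^*).$$
The image of the first map is the annihilator of $Z\cap G'$. So the image of $\operatorname{tg}$ is isomorphic to $(Z\cap G')^*$.

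The group $N^*/k^*$ is the divisor group of the affine space $U$. It is a permutation module, so its $H^1$ vanishes. Therefore $H^2(\bar G,k^*)$ embeds in $H^2(\bar G,N^*)\subset\operatorname{Br}F$.

Finally, choose $w_i\in W_i\setminus0$. The map $g\mapsto g(w_i)/w_i$ is a $1$-cocycle of $G$ with values in $R^*$, and its restriction to $Z$ is $\chi_i$. By inflation–restriction for $R^*$, the class $\operatorname{tg}(\chi_i)$ vanishes in $H^2(\bar G,R^*)$. Hence it vanishes in $H^2(\bar G,R(U)^*)\subset\operatorname{Br}F(Y)$. The $\chi_i$ generate $Z^*$, so the whole image of $\operatorname{tg}$ lies in $\operatorname{Am}(Y)$. ∎

**Proof of Theorem A(b).** By Corollary 2.4, we may assume that $G=G_p\times G_q$.

If $G_q'$ were trivial, $G_q$ would have a frame of one-dimensional modules, and $e(G_q)$ would be zero. So $G_q'$ is a nontrivial normal subgroup of $G_q$. It contains a central element of order $q$, which lies in $Z(G_q)$.

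Thus $|M|\ge q$ in Theorem C. Since $G_p$ is of Heisenberg type and $q\le3$, we get
$$e(G)\ge e(G_p)+q-1=e(G_p)+e(G_q).$$
Corollary 2.4 gives the reverse inequality. ∎

**Proof of Corollary E.** The upper bounds are known [CKM], and so is the case of prime power index.

(a) Suppose that the index and the exponent equal $qp^a$, with $q\in\{2,3\}$ and $p\ne q$. Let $Y$ be a smooth projective model of the image of a rational self-map of $\operatorname{SB}(A)$. Then $Y$ is geometrically unirational. The variety $\operatorname{SB}(A)$ has an $F(Y)$-point, so $[A]\in\operatorname{Am}(Y)$. Theorem D gives
$$\dim Y\ge(p^a-1)+(q-1).$$
When the index is squarefree, it automatically equals the exponent.

(b) Let $n=6p^a$ and $G=\mathrm{He}_n=D_8\times\mathrm{He}_3\times\mathrm{He}_{p^a}$. By Theorem A(b) and Proposition 1.1 (proved below), $e(G)=p^a+2$.

Let $V$ be a faithful irreducible representation of degree $n$. Let $G$ act on $N=k(x,y)$ through the standard scaling action of $G/Z(G)=(\mathbb Z/n)^2$. The twist $X$ of $\mathbb P(V)$ over $k(x^n,y^n)$ is the Severi–Brauer variety of the generic symbol algebra.

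Suppose that a rational self-map of $X$ has image of dimension $c$. It gives a $G$-fixed point of $\mathbb P(V)$ over $K=N(V)$. The ratios of the coordinates of this point generate over $N$ a field $L$ with $\operatorname{trdeg}_kL=c+2$.

By Hilbert's Theorem 90, the point lifts to a $G$-invariant vector of $V\otimes K$. The coordinates of this vector span a copy of $V^*$ in $K$. This copy is a $G$-frame whose ratio field lies in $L$.

Apply Lemma 2.2 with $H=G$ and the decomposition $V^*\oplus kx\oplus ky$. Since $x,y\in L$, we have $\operatorname{rk}v(L^*)\ge2$. Lemma 2.1(iii) then gives $c\ge e(G)=p^a+2$. ∎

## 6. The examples

**Proof of Proposition 1.1.** By Corollary 2.4, a group is of chain type as soon as $\lambda\ge e$. Concatenating chains shows that $\lambda(G_1\times G_2)\ge\lambda(G_1)+\lambda(G_2)$. Since $e$ is subadditive, chain type is preserved by direct products.

(1) For abelian groups, $e=0$.

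In the remaining cases, we find an abelian subgroup $A$ of the given group $Q$ with $A\supset Z(Q)$ and $\operatorname{rk}A/Z(Q)\ge e(Q)$. The chain $Q\supset A$ then suffices.

(2) Let $Q$ be nonabelian, let $A$ be abelian of index $2$, and take $t\notin A$. The map $a\mapsto[a,t]$ induces an isomorphism $A/Z(Q)\cong Q'$. We have $C_1=1$, so (1) gives $e(Q)=\dim C_0\le\operatorname{rk}Q'$.

(3) Here $e(Q)=q-1$. Realize $Q$ by monomial matrices of size $q$, and let $A$ be its diagonal subgroup, which has index $q$. The group $A/Z(Q)$ embeds in the $q$-primary torsion of $(k^*)^q/k^*$. As a module for the cyclic permutation, this torsion group is $\mathbb Q_q(\zeta_q)/\mathbb Z_q[\zeta_q]$. So
$$A/Z(Q)\cong\mathbb Z_q[\zeta_q]/(1-\zeta_q)^j$$
for some $j\ge1$. The group $Q/Z(Q)$ then has class $j$, so $Q$ has class $j+1$. Thus $j\ge q-1$, and $\operatorname{rk}A/Z(Q)=\min(j,q-1)=q-1$.

(4) A Sylow $q$-subgroup of a symmetric group is a product of groups $Q=(\mathbb Z/q)^n\rtimes S$, with $S$ a transitive $q$-subgroup of $S_n$. Each such $Q$ has centre $\mathbb Z/q$ and a faithful representation of degree $n$. So $e(Q)\le n-1$, and we take $A=(\mathbb Z/q)^n$.

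For Heisenberg type, Theorem C gives $e(P)\ge\sum(n_i-1)$, so only the reverse inequality is needed.

If $C_1=1$, then (1) gives
$$e(P)=(p-1)\dim C_0=(p-1)\operatorname{rk}(Z(P)\cap P')\le\sum(n_i-1).$$
For $\mathrm{He}_{p^a}$, the centre and the commutator subgroup coincide and are cyclic of order $p^a$. There is a faithful representation of degree $p^a$, so $e\le p^a-1$. ∎

The first three rows of the table follow from Theorem A and Proposition 1.1.

For the last two rows, let $k$ be the field indicated. The group $P=\mathbb Z/p^2$ has $Z(P)=P'\cong\mathbb Z/p$ and $\operatorname{ed}_k(P)=p$ [Fl]. It is therefore of Heisenberg type. Likewise $e(\mathbb Z/q^2)=q-1$, with $q=2$ and $q=3$ respectively. Theorem A(b) applies.
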